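\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nd}[1]{\langle #1\rangle}

\title{On the inhomogeneous uniform Littlewood problem\\
in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a shift $\theta\in\RR^n$, we study the set of $\xi\in\RR^n$ such that
\[
\limsup_{Q\to\infty}\;Q\min_{0<|q|\le Q}\;\prod_{i=1}^n\nd{q\xi_i-\theta_i}>0,
\]
where $\nd{\cdot}$ is the distance to the nearest integer. In dimension three,
we prove that this set is residual for every $\theta\notin\ZZ^3$. This includes
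the case of two homogeneous factors raised by Schleischitz, where we give an
explicit constant. In every dimension, the set is residual if at most one
coordinate of $\theta$ is an integer, with no Diophantine assumption on the
others. It is also residual if exactly two coordinates are integers and at most
one is irrational.
\end{abstract}

\section{Introduction}

Let $\nd{t}$ be the distance from $t\in\RR$ to $\ZZ$. Multiplicative Diophantine
approximation is concerned with the small values of the products
\[
\Pi_\theta(q\xi)=\prod_{i=1}^n\nd{q\xi_i-\theta_i},
\]
where $\xi,\theta\in\RR^n$ are fixed and $q$ runs over the nonzero integers. The
$i$-th factor is called \emph{homogeneous} if $\theta_i\in\ZZ$. In the uniform
theory, one asks for a small value in every long range of $q$. This is measured
by
\[
L_\theta(\xi)=\limsup_{Q\to\infty}\;Q\min_{0<|q|\le Q}\Pi_\theta(q\xi).
\]
For $c>0$, let $\Bad_\theta(c)=\{\xi\in\RR^n:L_\theta(\xi)\ge c\}$. If some factor
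is homogeneous, Dirichlet's theorem gives $L_\theta\le1$, and the question is
whether the rate $1/Q$ can be improved. The minimum is often taken over positive
$q$ only; our lower bounds then hold a fortiori.

Bandi, Fregoli and Kleinbock \cite{BFK} proved that $L_{(0,0)}$ vanishes almost
everywhere on $\RR^2$. The \emph{uniform Littlewood conjecture} is the assertion
that it vanishes everywhere. It was disproved by Schleischitz \cite{Sch1}.
Moshchevitin \cite{Mos} gave an elementary proof, and the size of the set of
counterexamples was studied by Shulga \cite{Shu} and by Neckrasov, Wu and Yang
\cite{NWY}.

In the inhomogeneous problem, single examples say little: taking $\xi_i=0$ makes
an inhomogeneous factor constant. One therefore looks for a large set of
examples. Schleischitz \cite{Sch2} obtained dense $G_\delta$ sets for one
homogeneous and one inhomogeneous factor. His extension to more factors
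\cite[Theorem 3.1]{Sch2} requires irrational shifts subject to a Diophantine
condition. He also raised the case of exactly two homogeneous factors, expecting
it to be more complicated.

Our first result removes the Diophantine condition and treats two homogeneous
factors.

\begin{theo}\label{theo:main}
Let $n\ge2$ and $\theta\in\RR^n$. Assume that one of the following conditions
holds:
\begin{enumerate}
\item[(1)] at most one coordinate of $\theta$ is an integer,
\item[(2)] exactly two coordinates of $\theta$ are integers, and at most one is
irrational.
\end{enumerate}
Then there exists $c=c(\theta)>0$ such that $\Bad_\theta(c)$ is a dense
$G_\delta$ subset of $\RR^n$. In particular, this holds for every
$\theta\in\RR^3-\ZZ^3$.
\end{theo}

By Baire's theorem, these sets contain vectors with algebraically independent
coordinates. For three factors, two of which are homogeneous, the constant can be
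taken to depend only on the distance from the shift to $\ZZ$.

\begin{theo}\label{theo:eff}
For every $\vartheta\in\RR-\ZZ$, the set of $\xi\in\RR^3$ such that
\[
\limsup_{Q\to\infty}\;Q\min_{0<|q|\le Q}
\nd{q\xi_1}\,\nd{q\xi_2}\,\nd{q\xi_3-\vartheta}\;\ge\;\frac{\nd{\vartheta}^3}{64}
\]
is a dense $G_\delta$ subset of $\RR^3$.
\end{theo}

As in \cite{Sch1,Sch2}, a category argument reduces the problem to finding a dense
set of rational vectors that satisfy the required inequality up to their
denominator. The difficulty is to keep the constant fixed while the coordinates
of these vectors become free of small linear relations.

Under Condition (1), we restrict the product to a long closed line in the torus
on which the zeros of the different factors are well separated. Under Condition
(2), we first allow the inhomogeneous coordinate to coincide with a homogeneous
one. A transference argument with best approximations then gives a suitable
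rational vector. We next square its denominator by a folding operation, which
separates the two coordinates at a bounded cost. Rational shifts are added one at
a time, each followed by a new folding.

Section~\ref{sec:back} contains the category argument and the transference lemma.
Section~\ref{sec:one} proves Theorem~\ref{theo:main} under Condition (1).
Section~\ref{sec:two} proves it under Condition (2), together with
Theorem~\ref{theo:eff}.

Two cases are not settled here. The first is that of three or more homogeneous
factors, which contains the homogeneous problem for three real numbers. The
second, which only occurs for $n\ge4$, is that of two homogeneous factors with at
least two irrational shifts.

\section{Background material}\label{sec:back}

The function $\Pi_\theta$ depends only on $\theta$ modulo $\ZZ^n$, so we assume
that the integer coordinates of $\theta$ are $0$. We will use without comment the
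inequalities $\nd{s+t}\le\nd{s}+\nd{t}$ and $\nd{bt}\le b\nd{t}$, valid for
$s,t\in\RR$ and $b\in\ZZ_{\ge1}$. The first one gives
$\max\{\nd t,\nd{t-\vartheta}\}\ge\nd\vartheta/2$, hence
\begin{equation}\label{eq:twofactors}
\nd{t}\,\nd{t-\vartheta}\ \ge\ \frac{\nd\vartheta}{2}\,
\min\{\nd t,\nd{t-\vartheta}\}
\qquad(t,\vartheta\in\RR).
\end{equation}

\subsection{On admissible rational vectors}

Let $\theta\in\RR^n$ and $c>0$. A pair $(x,N)$, with $N\in\ZZ_{\ge2}$ and
$x\in\frac1N\ZZ^n$, is \emph{$c$-admissible for $\theta$} if
\[
N\,\Pi_\theta(qx)\ge c\qquad\text{for every } q\in\ZZ-N\ZZ .
\]
We call $N$ its \emph{modulus}. For $t\in\QQ$, let $\ord(t)$ be the order of $t$ in
$\QQ/\ZZ$. Note that $\ord(bt)\le\ord(t)$ for every $b\in\ZZ$. A sequence $(x_\nu)$
in $\QQ^n$ is \emph{spread} if
\[
\lim_{\nu\to\infty}\ord(h\cdot x_\nu)=+\infty
\qquad\text{for every } h\in\ZZ^n-\{0\}.
\]
A sequence of pairs $(x_\nu,N_\nu)$ is spread if $(x_\nu)$ is. In this case
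$N_\nu\to\infty$.

The following two operations preserve both $c$-admissibility and spreadness:
\begin{itemize}
\item multiplying $x$ by an integer coprime to $N$, or translating it by $\ZZ^n$,
\item deleting a coordinate of $x$ and the corresponding coordinate of $\theta$.
\end{itemize}
For the second one, it suffices to note that each factor of $\Pi_\theta$ is at
most $1$.

The next statement is a form of the category argument of \cite{Sch1,Sch2}; see
also \cite{Mos}.

\begin{prop}\label{prop:baire}
If there exists a spread sequence of $c$-admissible pairs for $\theta$, then
$\Bad_\theta(c)$ is a dense $G_\delta$ subset of $\RR^n$.
\end{prop}

\begin{proof}
We have $\Bad_\theta(c)=\bigcap_{j\ge1}U_j$, where
\[
U_j=\bigcup_{Q\ge j}\Big\{\xi\in\RR^n:\
Q\min_{0<|q|\le Q}\Pi_\theta(q\xi)>c-\frac1j\Big\}
\]
is open. By Baire's theorem, it is enough to prove that each $U_j$ is dense.

Let $(x_\nu,N_\nu)$ be the given sequence, and let
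\[
X_\nu=\{ux_\nu:\ u\in\ZZ,\ \gcd(u,N_\nu)=1\}+\ZZ^n .
\]
For every $x\in X_\nu$, the pair $(x,N_\nu)$ is $c$-admissible. Taking
$Q=N_\nu-1$, we see that $X_\nu\subset U_j$ for $\nu$ large enough.

Let $h\in\ZZ^n-\{0\}$ and $r_\nu=\ord(h\cdot x_\nu)$, which divides $N_\nu$. The
reduction map $(\ZZ/N_\nu\ZZ)^\times\to(\ZZ/r_\nu\ZZ)^\times$ is a surjective
homomorphism. The primitive $r$-th roots of unity have sum $\mu(r)$, where $\mu$ is
the M\"obius function. Hence, with $\varphi$ the Euler function,
\[
\frac1{\varphi(N_\nu)}\sum_{u\in(\ZZ/N_\nu\ZZ)^\times}e^{2\pi i\,u\,h\cdot x_\nu}
=\frac{\mu(r_\nu)}{\varphi(r_\nu)},
\]
which tends to $0$ since $r_\nu\to\infty$. By Weyl's criterion, the sets
$X_\nu/\ZZ^n$ equidistribute in $\RR^n/\ZZ^n$. Thus every nonempty open subset of
$\RR^n$ meets $X_\nu$ for $\nu$ large enough, and $U_j$ is dense.
\end{proof}

\subsection{Best approximations and transference}

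Let $\omega=[0;a_1,\dots,a_s]$ be a finite continued fraction with $1\le a_j\le A$.
Let $p_j/q_j$ be its convergents, so that $q_{-1}=0$, $q_0=1$,
$q_{j+1}=a_{j+1}q_j+q_{j-1}$ and $\omega=p_s/q_s$. We recall from \cite{Khi} that,
for $0\le j<s$,
\begin{equation}\label{eq:cf1}
\frac1{(A+2)\,q_j}\le|q_j\omega-p_j|\le\frac1{q_{j+1}}
\end{equation}
and
\begin{equation}\label{eq:cf2}
\nd{y\omega}\ge|q_j\omega-p_j|\qquad\text{for every integer $y$ with }
0<|y|<q_{j+1}.
\end{equation}

The second inequality in the next lemma is the classical transference argument
along best approximations. See \cite[Chapter V]{Cas} and \cite{BL}, as well as
\cite[\S4.2]{KLP} for a weighted version over function fields. We need it for a
rational number, so we include the proof.

\begin{lemm}\label{lem:transfer}
Let $\vartheta\in\RR$ and $\delta>0$ be such that $\nd{q_j\vartheta}\ge\delta$ for
$0\le j\le s$. Then for every integer $y$ with $0<|y|<q_s$, we have
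\[
|y|\,\nd{y\omega}\ge\frac1{A+2}
\qquad\text{and}\qquad
|y|\,\nd{y\omega-\vartheta}\ge\frac{\delta^2}4 .
\]
\end{lemm}

\begin{proof}
For the first inequality, apply \eqref{eq:cf1} and \eqref{eq:cf2} with $j$ such
that $q_j\le|y|<q_{j+1}$.

For the second one, let $j\in\{0,\dots,s\}$ be the smallest index such that either
$j=s$ or $q_{j+1}\ge2|y|/\delta$. By minimality, and since $q_0=1$ and
$\delta\le\frac12$, we have $q_j\le2|y|/\delta$. We also have
$|y|\,|q_j\omega-p_j|\le\delta/2$. This follows from \eqref{eq:cf1} if $j<s$, and
the left hand side is $0$ if $j=s$. The identity
\[
q_j\vartheta=-q_j(y\omega-\vartheta)+y(q_j\omega-p_j)+yp_j
\]
now gives $\delta\le q_j\nd{y\omega-\vartheta}+\delta/2$. Therefore
$\nd{y\omega-\vartheta}\ge\delta/(2q_j)\ge\delta^2/(4|y|)$.
\end{proof}

\section{Products with at most one homogeneous factor}\label{sec:one}

In this section, $\theta=(0,\theta_1,\dots,\theta_k)$ with $k\ge1$ and
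$\theta_i\notin\ZZ$ for $1\le i\le k$. We order the coordinates so that
$\theta_1,\dots,\theta_r$ are rational and $\theta_{r+1},\dots,\theta_k$ are
irrational, where $0\le r\le k$. By convention, $\theta_{k+1}=0$.

\subsection{Separating the zeros of the factors}

\begin{lemm}\label{lem:sep}
There exists $\delta>0$, depending only on $\theta$, with the following property.
For every $T\ge2$, there are positive integers $m_0=1,m_1,\dots,m_{k+1}$ such that
$m_j\ge Tm_{j-1}$ for $1\le j\le k+1$, and
\begin{equation}\label{eq:sep}
\Big\langle\frac{m_j}{m_i}(\theta_i+\ell)-\theta_j\Big\rangle\ge\delta
\qquad\text{for all }1\le i<j\le k+1\text{ and }\ell\in\ZZ .
\end{equation}
\end{lemm}

\begin{proof}
Let $b\ge1$ be a common denominator of $\theta_1,\dots,\theta_r$, and let
$e_j=\max\{r+1-j,0\}$. For $1\le j\le k+1$, we take
\[
m_j=b^{e_j}R_j,\qquad R_j=\rho_1\cdots\rho_j,
\]
where the integers $\rho_j\ge bT$ are congruent to $1$ modulo $b$. The growth
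condition then holds.

We choose $\rho_1,\dots,\rho_{k+1}$ successively, in such a way that
\begin{equation}\label{eq:rho}
\Big\langle\rho_j\,\frac{R_{j-1}}{R_i}\,\theta_i-\theta_j\Big\rangle\ge\frac1{4k}
\qquad\text{whenever } r<i<j .
\end{equation}
For each such $i$, the number $(R_{j-1}/R_i)\theta_i$ is irrational. By
equidistribution, the values of $\rho_j$ violating \eqref{eq:rho} for this $i$ have
density $\frac1{2k}$ in the progression $1+b\ZZ$. There are at most $k$ indices $i$,
so arbitrarily large choices of $\rho_j$ remain.

If $i>r$, then $m_j/m_i=R_j/R_i$ is an integer, and \eqref{eq:rho} gives
\eqref{eq:sep} with the constant $\frac1{4k}$.

Assume that $i\le r$. Let $e=e_i-e_j$, so that $1\le e\le r$, and let
\[
y=\frac{m_j}{m_i}(\theta_i+\ell)=b^{-e}\,\frac{R_j}{R_i}(\theta_i+\ell).
\]
If $\theta_j$ is rational, which includes the case $j=k+1$, then
$b^e(y-\theta_j)\equiv\theta_i$ modulo $1$. Hence
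$\nd{y-\theta_j}\ge b^{-r}\nd{\theta_i}$. If $\theta_j$ is irrational, then since
$b^{r+1}y\in\ZZ$, we have $\nd{y-\theta_j}\ge b^{-r-1}\nd{b^{r+1}\theta_j}$. All
these lower bounds are positive and independent of $T$ and $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} under Condition (1)}

Let $\delta$ be as in Lemma~\ref{lem:sep}. Decreasing it if necessary, we assume
that $\delta\le\nd{\theta_j}$ for $1\le j\le k$. Fix $T\ge2$, and let
$m_0,\dots,m_{k+1}$ be given by the lemma. For $0\le j\le k$, define
\[
\Phi_j(t)=\nd t\prod_{i=1}^j\nd{m_it-\theta_i},
\qquad
Z_j=\ZZ\cup\bigcup_{i=1}^j\frac{\theta_i+\ZZ}{m_i}.
\]

\medskip\noindent{\bf Claim.} For all $t\in\RR$ and $0\le j\le k$, we have
$\Phi_j(t)\ge(\delta/2)^j\,d(t,Z_j)$, where $d$ is the usual distance on $\RR$.

\begin{proof}
The case $j=0$ is an equality. Let $j\ge1$, and assume the claim for $j-1$. If
$\nd{m_jt-\theta_j}\ge\delta/2$, the result follows from $Z_{j-1}\subset Z_j$.

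Assume that $\nd{m_jt-\theta_j}<\delta/2$. Every $z\in Z_{j-1}$ satisfies
$\nd{m_jz-\theta_j}\ge\delta$, by \eqref{eq:sep} and the inequality
$\nd{\theta_j}\ge\delta$. Hence $d(t,Z_{j-1})\ge\delta/(2m_j)$. Since
$\nd{m_jt-\theta_j}\ge m_j\,d(t,Z_j)$, we obtain
\[
\Phi_j(t)\ge\Big(\frac\delta2\Big)^{j-1}\frac{\delta}{2m_j}\;m_j\,d(t,Z_j),
\]
as required.
\end{proof}

Let $N=m_{k+1}$ and $x=\frac1N(1,m_1,\dots,m_k)$. If $q\notin N\ZZ$, then
$d(q/N,\ZZ)\ge1/N$. By \eqref{eq:sep} with $j=k+1$, the distance from $q/N$ to any
point $(\theta_i+\ell)/m_i$ is at least $\delta/N$. Thus $d(q/N,Z_k)\ge\delta/N$,
and the claim gives
\[
N\,\Pi_\theta(qx)=N\,\Phi_k(q/N)\ge\delta\,(\delta/2)^k .
\]
So $(x,N)$ is admissible for $\theta$, with a constant independent of $T$.

Let $h=(h_0,\dots,h_k)\in\ZZ^{k+1}-\{0\}$ and $H=\sum_i|h_i|$. If $T>H$, the growth
condition shows that the integer $\sum_ih_im_i$ is nonzero. Its absolute value is
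at most $Hm_k$, so that
\[
\ord(h\cdot x)\ge\frac N{Hm_k}\ge\frac TH .
\]
Letting $T\to\infty$, we obtain a spread sequence, and
Proposition~\ref{prop:baire} applies.

Deleting the first coordinate gives a spread sequence of admissible pairs for
$(\theta_1,\dots,\theta_k)$, with the same constant. This covers the case with no
homogeneous factor. \hfill$\Box$

\section{Products with two homogeneous factors}\label{sec:two}

\subsection{Admissible vectors with a repeated coordinate}

We start by building a continued fraction adapted to a given shift. The integer
$b$ below will be a common denominator of the rational shifts.

\begin{prop}\label{prop:base}
Let $b\in\ZZ_{\ge1}$ and $\vartheta\in\RR$ be such that $b\vartheta\notin\ZZ$, and
let $c_0=\nd{b\vartheta}^3/(32\,b^3)$. There exist sequences of integers $(M_\nu)$
and $(u_\nu)$ such that
\begin{enumerate}
\item[(1)] $M_\nu$ is coprime to $b$,
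\item[(2)] the pair $\big(\frac1{M_\nu}(1,u_\nu,1),M_\nu\big)$ is $c_0$-admissible
for $(0,0,\vartheta)$,
\item[(3)] the sequence $\big(\frac1{M_\nu}(u_\nu,1)\big)$ is spread.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta=\nd{b\vartheta}/2$, so that $0<\eta\le\frac14$.

\medskip\noindent{\bf Claim.} If $\alpha,\beta\in\RR$ and $\nd\alpha\ge\eta$, then
$\nd{\beta+i\alpha}\ge\eta$ for some $i\in\{0,1,2\}$.

\medskip
Otherwise, these three numbers have representatives
$t_0,t_1,t_2\in\;]-\eta,\eta[$ modulo $1$. The integer $t_2-2t_1+t_0$ has absolute
value less than $4\eta\le1$, so it is $0$. Hence
$\nd\alpha\le|t_1-t_0|=|t_2-t_0|/2<\eta$, a contradiction. This proves the claim.

\medskip
Fix $s\ge2$. We have $\nd{q_0b\vartheta}\ge\eta$. Applying the claim repeatedly,
with $\alpha=q_jb\vartheta$ and $\beta=(q_j+q_{j-1})b\vartheta$, we choose partial
quotients $a_1,\dots,a_{s-1}\in\{1,2,3\}$ such that
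\[
\nd{q_jb\vartheta}\ge\eta\qquad\text{for }0\le j\le s-1 .
\]

Since $q_{s-1}$ and $q_{s-2}$ are coprime, each prime divides $aq_{s-1}+q_{s-2}$
for at most one residue class of $a$ modulo that prime. By the Chinese remainder
theorem, there is $a\in\{1,\dots,b\}$ such that $aq_{s-1}+q_{s-2}$ is coprime to
$b$. We apply the claim once more, with $\alpha=q_{s-1}b\vartheta$ and
$\beta=(aq_{s-1}+q_{s-2})\vartheta$. It gives $a_s\in\{a,a+b,a+2b\}$ such that
$\nd{q_s\vartheta}\ge\eta$.

Let $M=q_s$, which is coprime to $b$, and let $\omega=p_s/M$. Let $u$ be an inverse
of $p_s$ modulo $M$. Lemma~\ref{lem:transfer} applies with $A=3b$ and
$\delta=\eta/b$. Note that $\delta^2/4\le1/(A+2)$ and $\nd\vartheta/2\ge\delta$.

Given $q\notin M\ZZ$, choose $y\equiv uq$ modulo $M$ with $|y|=M\nd{uq/M}$. Then
$0<|y|<M$ and $y\omega\equiv q/M$ modulo $1$. By \eqref{eq:twofactors} and
Lemma~\ref{lem:transfer},
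\[
M\,\Big\langle\frac qM\Big\rangle\Big\langle\frac{uq}M\Big\rangle
\Big\langle\frac qM-\vartheta\Big\rangle
=|y|\,\nd{y\omega}\,\nd{y\omega-\vartheta}
\ge\frac{\delta^3}4=c_0 .
\]
Letting $s\to\infty$, we obtain sequences satisfying Assertions (1) and (2), with
$M_\nu\to\infty$.

Assume for a contradiction that Assertion (3) fails. Then there are
$(h,h')\in\ZZ^2-\{0\}$ and $r\ge1$ such that $M_\nu$ divides $r(hu_\nu+h')$ for
infinitely many $\nu$. Since $M_\nu\to\infty$, we have $h\ne0$. For such $\nu$ large
enough, Assertion (2) with $q=rh$ gives
\[
c_0\le M_\nu\Big\langle\frac{rh}{M_\nu}\Big\rangle
\Big\langle\frac{rh'}{M_\nu}\Big\rangle\le\frac{r^2|hh'|}{M_\nu}.
\]
The right hand side tends to $0$, a contradiction.
\end{proof}

\subsection{Folding}

The passage from $u/M$ to $(1+uM)/M^2$ is the folding of continued fractions, see
Mend\`es France \cite{Men}. Niederreiter \cite{Nie} used it for Zaremba's
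conjecture. We need a comparison at each individual $q$, which can then be
multiplied by the inhomogeneous factors.

\begin{lemm}\label{lem:fold}
Let $M\in\ZZ_{\ge2}$, $u\in\ZZ$, $N=M^2$ and $v=1+uM$. For every $q\in\ZZ$, we have
\[
N\Big\langle\frac qN\Big\rangle\Big\langle\frac{vq}N\Big\rangle
\ \ge\ \frac M2\Big\langle\frac qM\Big\rangle\Big\langle\frac{uq}M\Big\rangle .
\]
If $q\in M\ZZ-N\ZZ$, the left hand side is at least $1$.
\end{lemm}

\begin{proof}
Choose integers $X\equiv q$ and $Y\equiv vq$ modulo $N$, with $|X|=N\nd{q/N}$ and
$|Y|=N\nd{vq/N}$. Then
\[
X\equiv Y\equiv q\pmod M\qquad\text{and}\qquad\frac{Y-X}M\equiv uq\pmod M .
\]
It follows that
\[
\min\{|X|,|Y|\}\ge M\Big\langle\frac qM\Big\rangle,\qquad
\max\{|X|,|Y|\}\ge\frac{|Y-X|}2\ge\frac{M^2}2\Big\langle\frac{uq}M\Big\rangle .
\]
Multiplying these inequalities and dividing by $N$ gives the first assertion. If
$q\in M\ZZ-N\ZZ$, then $vq\equiv q$ modulo $N$ and $\nd{q/N}\ge1/M$, which gives the
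second one.
\end{proof}

The next result removes the small linear relations involving the first coordinate.

\begin{prop}\label{prop:fold}
Let $k\ge1$ and $\theta=(0,0,\theta_1,\dots,\theta_k)$, with $\theta_i\notin\ZZ$ for
all $i$. Let $(x_\nu,M_\nu)$ be a sequence of $c$-admissible pairs for $\theta$.
Assume that the sequence obtained by deleting the first coordinate of each $x_\nu$
is spread. Then there is a spread sequence of $c'$-admissible pairs for $\theta$,
with moduli $M_\nu^2$, where
\[
c'=\min\Big\{\frac c2,\ \prod_{i=1}^k\nd{\theta_i}\Big\}.
\]
\end{prop}

\begin{proof}
We omit the index $\nu$, and note that $M\to\infty$. The first coordinate of $x$ has
order exactly $M$, since otherwise $\Pi_\theta(qx)$ would vanish for some
$q\notin M\ZZ$. After multiplying $x$ by an integer coprime to $M$ and translating
it, we may hence assume that
\[
x=\Big(\frac1M,\frac uM,z\Big),\qquad u\in\ZZ,\quad z\in\tfrac1M\ZZ^k .
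\]
This does not affect the hypotheses. Let $N=M^2$ and
\[
\widetilde x=\Big(\frac1N,\frac{1+uM}N,z\Big).
\]

If $q\notin M\ZZ$, Lemma~\ref{lem:fold} gives
$N\,\Pi_\theta(q\widetilde x)\ge\frac M2\,\Pi_\theta(qx)\ge c/2$. If
$q\in M\ZZ-N\ZZ$, then $qz\in\ZZ^k$, and the same lemma gives
$N\,\Pi_\theta(q\widetilde x)\ge\prod_i\nd{\theta_i}$. Thus $(\widetilde x,N)$ is
$c'$-admissible.

Let $h=(h_1,h_2,h')\in\ZZ\times\ZZ\times\ZZ^k$ be nonzero. We have
\[
h\cdot\widetilde x=\frac{h_1+h_2}{M^2}+h_2\,\frac uM+h'\cdot z .
\]
If $h_1+h_2\ne0$, then $M\,h\cdot\widetilde x\equiv(h_1+h_2)/M$ modulo $1$. Hence
$\ord(h\cdot\widetilde x)\ge M/|h_1+h_2|$, which tends to infinity. If $h_1+h_2=0$,
then $(h_2,h')\ne0$, and $\ord(h\cdot\widetilde x)$ tends to infinity because the
sequence $(u/M,z)$ is spread.
\end{proof}

\subsection{Adding a rational shift}

\begin{prop}\label{prop:add}
Let $k\ge1$ and $\theta=(0,0,\theta_1,\dots,\theta_k)$, with $\theta_i\notin\ZZ$ for
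all $i$. Let $b\in\ZZ_{\ge2}$ and $\tau\in\frac1b\ZZ-\ZZ$. Assume that for some
$c>0$ there is a spread sequence of $c$-admissible pairs for $\theta$, with moduli
coprime to $b$. Then the same holds for $(\theta,\tau)$, with another positive
constant.
\end{prop}

\begin{proof}
Since $b\tau\in\ZZ$, both $\nd t$ and $\nd{t-\tau}$ are at least $\nd{bt}/b$. Also
$\nd\tau\ge1/b$. By \eqref{eq:twofactors}, we therefore have
\begin{equation}\label{eq:split}
\nd t\,\nd{t-\tau}\ge\frac{\nd{bt}}{2b^2}\qquad(t\in\RR).
\end{equation}

Let $(x,M)$ be a term of the given sequence, and write $x=(x_1,x_2,z)$. Since $b$ is
invertible modulo $M$, there exists $w\in\frac1M\ZZ$ with $bw\equiv x_1$ modulo $1$.
Let $x^*=(w,x_2,z,w)$. Applying \eqref{eq:split} with $t=qw$, we get
\[
\Pi_{(\theta,\tau)}(qx^*)\ge\frac1{2b^2}\,\Pi_\theta(qx)\qquad(q\in\ZZ).
\]
Hence $(x^*,M)$ is $\frac c{2b^2}$-admissible for $(\theta,\tau)$.

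For every nonzero $(h_2,h',h'')\in\ZZ\times\ZZ^k\times\ZZ$, we have
\[
b\,(h_2x_2+h'\cdot z+h''w)\equiv h''x_1+bh_2x_2+bh'\cdot z\pmod1 .
\]
The order of the right hand side tends to infinity, since the original sequence is
spread. So the sequence $(x_2,z,w)$ is spread, and Proposition~\ref{prop:fold}
applies to the pairs $(x^*,M)$. The new moduli $M^2$ are coprime to $b$.
\end{proof}

\subsection{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{theo:eff}.}
Proposition~\ref{prop:base} with $b=1$ gives pairs that are
$\frac{\nd\vartheta^3}{32}$-admissible for $(0,0,\vartheta)$ and satisfy the
hypothesis of Proposition~\ref{prop:fold}. We thus obtain a spread sequence of
admissible pairs with constant
\[
\min\Big\{\frac{\nd\vartheta^3}{64},\nd\vartheta\Big\}=\frac{\nd\vartheta^3}{64}.
\]
The result follows from Proposition~\ref{prop:baire}. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{theo:main} under Condition (2).}
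Assume first that $\theta$ has an irrational coordinate. After permuting the
coordinates, write $\theta=(0,0,\vartheta,\tau_1,\dots,\tau_r)$, where
$\vartheta\notin\QQ$, $r\ge0$ and $\tau_i\in\QQ-\ZZ$. Let $b\ge1$ be a common
denominator of the $\tau_i$.

Since $b\vartheta\notin\ZZ$, Propositions~\ref{prop:base} and~\ref{prop:fold} give a
spread sequence of admissible pairs for $(0,0,\vartheta)$, with a fixed positive
constant and with moduli coprime to $b$. Applying Proposition~\ref{prop:add}
successively to $\tau_1,\dots,\tau_r$, we obtain such a sequence for $\theta$.

If $\theta$ has no irrational coordinate, we apply this construction to
$(\theta,\sqrt2)$ and then delete the last coordinate. In both cases,
Proposition~\ref{prop:baire} concludes the proof. \hfill$\Box$

\end{document}
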